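\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\Var}{\operatorname{Var}}

\title{Completeness results for differentially private AND protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the accuracy beyond which a two-party protocol for the AND of two bits with computational
$\varepsilon$-differential privacy implies oblivious transfer. Every protocol that beats randomised response by a
constant multiple of $\varepsilon$ yields oblivious transfer for infinitely many security parameters. Randomised
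response needs no assumption, so this threshold is exact. It answers a question of Haitner, Mazor, Shaltiel and
Silbak. We also find the exact threshold for black-box reductions, above which oblivious transfer follows for all
security parameters. This threshold is strictly larger: to first order the two are $\frac12+\frac{\varepsilon}{8}$ and
$\frac12+\frac{\varepsilon}{4\sqrt2}$. As a consequence, optimal accuracy implies oblivious transfer for every
Boolean function that depends on both inputs. The constructions use a compound wiretap code whose decoder ignores
the randomisation of the encoder.
\end{abstract}

\section{Introduction}

Two parties who evaluate a function of their data under differential privacy can match the accuracy of a trusted
curator if they have oblivious transfer (OT). Without cryptographic assumptions they generally cannot
\cite{mmprtv,gmps}, and black-box use of key agreement does not close the gap \cite{kms14}. Goyal, Khurana, Mironov,
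Pandey and Sahai \cite{gkmps} asked whether OT is necessary. For Boolean functions the question reduces to two cases,
XOR and AND, and they answered it for XOR protocols of nearly optimal accuracy. An XOR protocol whose advantage is a
large enough multiple of $\varepsilon^2$ was shown to imply infinitely-often key agreement in \cite{hnoss}, and then
to imply OT by Haitner, Mazor, Shaltiel and Silbak \cite{hmss}. The latter paper ends with the problem of
characterising the accuracies at which AND requires OT. We know of no earlier construction of OT from AND protocols,
even at the optimal accuracy.

Three accuracies govern the answer. Put $\Lambda=e^{\varepsilon}$ and $C=\cosh\varepsilon$, and let $z_*$ be the
largest real solution of
\begin{equation}\label{eq:H}
 H(z):=z\,(1+2C-2z)\,(z^2-Cz+C)=1 .
\end{equation}
We set
\[
 \rho_0(\varepsilon)=\frac{\Lambda(\Lambda^2+\Lambda+2)}{(\Lambda+1)^3},\qquad
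 \rho_1(\varepsilon)=\frac{z_*}{1+z_*},\qquad
 \rho_2(\varepsilon)=\frac{\Lambda}{\Lambda+1}.
\]
Here $\rho_0$ is the best accuracy without assumptions \cite{gmps,kov}, and $\rho_2$ is that of a curator, which OT
makes available \cite{gmw}. We shall see that $\rho_0<\rho_1<\rho_2$.

Our results are the following. In Section~\ref{sec:views} we prove that accuracy above $\rho_0$ implies OT for
infinitely many security parameters. This reduction processes the parties' views of the given protocol.
Section~\ref{sec:bb} treats black-box reductions, which use only its inputs and outputs. They give OT for all
security parameters above $\rho_1$, and we prove that they fail at $\rho_1$. Thus between $\rho_0$ and $\rho_1$ OT is
necessary although no black-box reduction can show it. Section~\ref{sec:ex} contains a numerical instance of this
gap, and answers the question of \cite{gkmps} for all Boolean functions.

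Both positive results come from the criterion of Section~\ref{sec:core}: OT exists as soon as the correlation of two
locally computed numbers exceeds the product of the $L^2$ norms of the parties' predictions of each other's number.
The closest earlier statement is the theorem of \cite{hmss} for agreement of order $\varepsilon^2$. It assumes the
same log-ratio bound for both parties and loses a constant factor. We need unequal $L^2$ bounds and the exact
constant. In the proof, the two OT messages pass through a good and a bad channel about which only bounds are known.
This is a compound wiretap channel, and we code for it as Bjelakovi\'c, Boche and Sommerfeld do \cite{bbs}. The
encoder is randomised, the decoding set of a message is a union over the randomisation, and secrecy follows from a
doubly exponential covering estimate that goes back to \cite{devetak}. Sorting transmissions into good and bad ones
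is due to Cr\'epeau and Kilian \cite{ck}, and wiretap coding has been used for OT before, for instance in
\cite{kms16,oz}. Further borrowed tools are credited where they appear.

Throughout, protocols and adversaries are families of polynomial-size circuits, so our constructions are non-uniform.
Corrupt parties follow the protocol. The parameter $\varepsilon$ may be inverse polynomial, but a threshold has to
be exceeded by a constant relative margin.

\section{Private two-party protocols}

\subsection{Definitions}

Let $\kappa$ be the security parameter and $\K\subset\mathbb N$ an infinite set. Asymptotic statements refer to
$\kappa\in\K$, and $\negl$ stands for a term of size $\kappa^{-\omega(1)}$. A real function is \emph{efficient} if it
has polynomial-size circuits and polynomially bounded values. Real numbers are handled with polynomially many bits;
the rounding errors are negligible and are absorbed by the margins below. We assume
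$\kappa^{-O(1)}\le\varepsilon\le O(1)$, and write $\bar x=1-x$ for a bit $x$.

Consider an efficient protocol in which Alice has an input bit $x$, Bob has an input bit $y$, and both obtain the
same output bit $O$. Their views $U$ and $V$ consist of their own inputs, coins and received messages. We put
\[
 P^o_{xy}=\Pr\{O=o\,|\,x,y\},\qquad \bar P^o=\tfrac12(P^o_{01}+P^o_{10}),
\]
and call $P^0,P^1$ the \emph{tables} of the protocol. Its \emph{accuracy} is $\min_{x,y}P^{x\wedge y}_{xy}$.

\begin{definition}[cf.\ \cite{mprv,hmss}]\label{def:dp}
The protocol is $\varepsilon$-private on $\K$ if for every efficient $D\ge0$ and all $x,y$
\[
 \E[D(V)|x,y]\le\Lambda\,\E[D(V)|\bar x,y]+\negl,\qquad
 \E[D(U)|x,y]\le\Lambda\,\E[D(U)|x,\bar y]+\negl .
\]
\end{definition}

In OT a sender has bits $m_0,m_1$ and a receiver with a bit $c$ is to learn $m_c$. Distances between distributions
are total variation distances, with values in $[0,1]$. An OT protocol has \emph{errors} $(p,q,e)$ if, for all inputs,
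the sender's views for $c=0$ and $c=1$ are within distance $p$, the receiver's views for the two values of
$m_{\bar c}$ are within distance $q$, and the output is wrong with probability at most $e$. We say that \emph{OT
exists on $\K$} if some efficient protocol has negligible $e$ and efficient tests distinguish these pairs of views
only with negligible advantage.

An \emph{$\varepsilon$-private mechanism} is a channel $(x,y)\mapsto(O,U,V)$, where $U$ contains $(x,O)$ and $V$
contains $(y,O)$, which satisfies Definition~\ref{def:dp} for all $D\ge0$ and without the negligible terms. A
\emph{black-box reduction} is an OT protocol that calls a given protocol or mechanism on adaptively chosen inputs, and
in which the honest parties use only their own inputs to the calls and the outputs $O$. A corrupt party also sees its
views of the calls. The reduction may depend on $\varepsilon$ and on the tables.

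Finally, the \emph{score} of a predictor $D$ for a real random variable $f$ is
\[
 S_f(D):=2\E[fD]-\E D^2=\E f^2-\E(f-D)^2 .
\]
Its maximum over all functions $D$ of $V$ is $\|\E[f|V]\|^2$, where $\|\cdot\|$ is the $L^2$ norm.

\subsection{The meaning of the first threshold}\label{sec:rr}

Randomised response and its inverse are given by
\[
 R(i|x)=\begin{cases}\frac{\Lambda}{\Lambda+1}& i=x,\\[2pt] \frac1{\Lambda+1}& i\ne x,\end{cases}
 \qquad
 r_i(x)=\begin{cases}\frac{\Lambda}{\Lambda-1}& i=x,\\[2pt] \frac{-1}{\Lambda-1}& i\ne x.\end{cases}
\]
They satisfy $r_0+r_1=1$ and $\sum_iR(i|x)r_i(x')=\one\{x=x'\}$. With
$\Phi_{i,y}(D):=\sum_xr_i(x)\E[D(V)|x,y]$, privacy gives
\begin{equation}\label{eq:Phi}
 \E[D(V)|x,y]=\sum_iR(i|x)\Phi_{i,y}(D),\qquad \Phi_{i,y}(D)\ge-\negl\quad\text{for efficient }D\ge0,
\end{equation}
and likewise for $U$. The numbers $Q^o_{ij}:=\sum_{x,y}r_i(x)r_j(y)P^o_{xy}$ satisfy
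\begin{equation}\label{eq:Q}
 P^o_{xy}=\sum_{i,j}R(i|x)R(j|y)Q^o_{ij},\qquad Q^0_{ij}+Q^1_{ij}=1 .
\end{equation}
If they are non-negative, the tables can be produced without cryptography: the parties publish randomised responses
$i,j$ and output $o$ with probability $Q^o_{ij}$. The accuracy is at most any average of success probabilities, so by
\eqref{eq:Q} it is at most
\begin{equation}\label{eq:lp}
 \frac{\Lambda^2+1}{(\Lambda+1)^2}P^1_{11}+\frac{2\Lambda}{(\Lambda+1)^2}(1-\bar P^1)
 =\rho_0-\frac{\Lambda-1}{(\Lambda+1)^3}\bigl(\Lambda^2Q^0_{11}+Q^1_{00}\bigr).
\end{equation}
The value $\rho_0$ is attained, with $P^1_{11}=1-\bar P^1=\rho_0$, by
\begin{equation}\label{eq:rropt}
 Q^1_{00}=0,\qquad Q^1_{01}=Q^1_{10}=\tfrac1{\Lambda+1},\qquad Q^1_{11}=1 .
\end{equation}
Hence a better protocol has a negative coefficient $Q^o_{ii}$, and it is this coefficient that we shall turn into OT.

\section{Completeness results}

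\subsection{Preliminaries}

A \emph{sign} is a random variable with values $\pm1$. The relative entropy, in nats, of a sign with mean $a$ from
one with mean $b$ satisfies
\begin{equation}\label{eq:kl}
 \tfrac12(a-b)^2\le \mathrm{KL}(a\|b)\le\frac{(a-b)^2}{1-b^2}
\end{equation}
by Pinsker's inequality and the $\chi^2$ bound. We need three lemmata. The first provides the compound wiretap code,
and its proof follows the scheme of \cite{bbs}.

\begin{lemma}\label{lem:code}
For every $\eta>0$ there are $n$, a stochastic encoder $\{0,1\}\to\{\pm1\}^n$ and a decoder with the following
properties. Over every binary symmetric channel with crossover probability at most $1/20$, each message is decoded
with error at most $\eta$. Over every memoryless channel whose two output distributions are within distance $1/2$,
the outputs for the two messages are within distance $\eta$.
\end{lemma}

\begin{proof}
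Let $L=\lceil2^{0.6n}\rceil$ and draw words $x_{jl}$, $j\in\{0,1\}$, $l\le L$, independently and uniformly. Message
$j$ is sent as $x_{jl}$ with uniform $l$. Let $B_j$ be the union over $l$ of the Hamming balls of radius $0.06n$
about $x_{jl}$, and decode $j$ on $B_j\setminus B_{\bar j}$.

If the noise is uniform among the patterns of weight $d\le0.06n$, the received word lies in $B_j$. The binary entropy
of $0.06$ is less than $0.33$, so on average over the code the word lies in $B_{\bar j}$ with probability at most
$L\,2^{-0.67n}$. By Markov's inequality, with probability tending to one the code has error at most $2^{-0.05n}$ for
all such $d$ and both $j$. Larger weights have vanishing probability, uniformly over the binary symmetric channels
considered.

For secrecy, fix $j$, a set $J$ of at most $0.55n$ positions and a word $z\in\{\pm1\}^J$. By the Chernoff bound, the
fraction of $l$ with $x_{jl}|_J=z$ lies in $(1\pm2^{-0.01n})2^{-|J|}$ except with probability
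$2\exp(-2^{0.03n}/3)$. There are at most $2\cdot3^n$ triples $(j,J,z)$, so with probability tending to one this holds
for all of them. Over the erasure channel with erasure probability $1/2$, the two messages then give outputs within
distance $2^{-0.01n}+o(1)$. Two distributions within distance $1/2$ have a common part of mass $1/2$. Therefore every
channel in the second family is a degraded version of this erasure channel.
\end{proof}

The second lemma combines standard reductions from \cite{ck,dks,wull}.

\begin{lemma}\label{lem:amp}
Twelve independent runs of an OT protocol with errors $(p,q,e)$ give one with errors $(36p^2,18q^2,12e^2)$.
\end{lemma}

\begin{proof}
We apply three constructions in turn.

Three runs on the same inputs, followed by a majority vote, turn $(p,q,e)$ into $(3p,3q,3e^2)$.

Splitting each message into two random XOR shares, and using the same $c$ in both runs, turns $(p,q,e)$ into
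$(2p,q^2,2e)$. Indeed, given the shares of $m_c$, the difference of the receiver's two distributions is one half of
the tensor product of the differences in the two runs.

Finally, split $c=c'\oplus c''$ at random and let the sender use $(s,s\oplus d)$ and $(s\oplus m_0,s\oplus m_0\oplus d)$,
where $d=m_0\oplus m_1$ and $s$ is uniform. The two chosen bits are uniform subject to having sum $m_c$. Given these
bits, a change of $m_{\bar c}$ affects only the bits not chosen. Together with the same product formula for the
sender, this turns $(p,q,e)$ into $(p^2,2q,2e)$.
\end{proof}

The third lemma selects an almost best efficient predictor. The idea is that of the forecasters of \cite{hnoss}, and
it is the reason why Theorem~\ref{thm:views} holds only on a subset of $\K$.

\begin{lemma}\label{lem:best}
Suppose that $S_f(D)\le1+\negl$ for every efficient function $D$ of a given view, and let $\eta>0$ be constant. Then
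there are an efficient function $F$ of this view and an infinite set $\K'\subset\K$ such that every efficient $D$
satisfies $S_f(D)\le S_f(F)+\eta$ for all large $\kappa\in\K'$.
\end{lemma}

\begin{proof}
Let $\sigma=\sup_D\limsup_{\kappa\in\K}S_f(D)\le1$. Choose $F$ with $\limsup S_f(F)>\sigma-\eta/2$, and let $\K'$ be
the set on which $S_f(F)>\sigma-\eta/2$.
\end{proof}

\subsection{Oblivious transfer from a correlation}\label{sec:core}

A \emph{sign source} hands signs $\xi$ and $\zeta$ to Alice and Bob. A corrupt Alice sees a variable $U$ that contains
$\xi$, and a corrupt Bob sees a variable $V$ that contains $\zeta$. We write $Z=\xi\zeta$.

\begin{theorem}\label{thm:core}
Fix $\gamma>0$, and let $0<h\le\min\{\alpha,\beta\}$ and $\alpha\beta\le(1-\gamma)h$. There is an OT protocol with
sender Bob, of size polynomial in $\kappa$ and $1/h$, which uses only the signs of independent samples and has the
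following errors on every sign source with $\E Z=h$:
\[
 e\le2^{-\kappa},\qquad p\le2^{-\kappa}\ \text{ if }\ \|\E[Z|V]\|\le\beta,\qquad
 q\le2^{-\kappa}\ \text{ if }\ \|\E[Z|U]\|\le\alpha .
\]
\end{theorem}

\begin{proof}
It suffices to reach $1/72$ in place of $2^{-\kappa}$, because $\lceil\log_2\kappa\rceil$ applications of
Lemma~\ref{lem:amp} then finish the proof. Let $\delta_0\le1/8$ be an absolute constant, chosen at the end. All
implied constants in this proof are absolute. The hypothesis on a party's view is used only in the estimates
concerning that party.

\emph{Step 1: products.} Each party multiplies its signs over $w=\lceil\gamma^{-1}\ln(1/\delta_0)\rceil$ samples. By
independence this replaces $(h,\alpha,\beta)$ by $(h^w,\alpha^w,\beta^w)$. We may therefore assume that
$\delta:=\alpha\beta/h\le\delta_0$. In particular $\beta\le\delta$.

\emph{Step 2: making Alice's side information useless.} Put $k=\lceil\alpha/(h\beta)\rceil\ge2$. Then
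\begin{equation}\label{eq:k}
 \alpha^2/\delta\le kh^2\le k\beta^2\le2\delta .
\end{equation}
Let $\vartheta=\arcsin k^{-1/2}$ and take $k$ samples. Alice draws a uniform sign $\xi'$ and sends $\xi'\xi_j$,
$j\le k$. Bob forms the signs $\xi'Z_j$ and draws a sign $\zeta'$ with mean $\sin(\vartheta\sum_j\xi'Z_j)$. Denote the
new views by $U',V'$. Given the samples and $\xi'$, the sign $Z'=\xi'\zeta'$ has mean
\[
 \sin\Bigl(\vartheta\sum_jZ_j\Bigr)=\operatorname{Im}\prod_j(\cos\vartheta+\mathrm iZ_j\sin\vartheta).
\]
Hence $h':=\E Z'=\operatorname{Im}(\cos\vartheta+\mathrm ih\sin\vartheta)^k$. The modulus of this power lies between
$(1-1/k)^{k/2}\ge\frac12$ and $1$. Its argument $k\arctan(h/\sqrt{k-1})$ lies between $\frac\pi4h\sqrt k$ and
$h\sqrt{2k}<\frac\pi2$. Therefore
\begin{equation}\label{eq:hprime}
 kh^2/16\le h'^2\le2kh^2\le4\delta .
\end{equation}

The mean of $Z'$ given $U'$ is the imaginary part of the same product with $Z_j$ replaced by $a_j=\E[Z_j|U_j]$. Its
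variance is at most that of the complex product. By \eqref{eq:k} and \eqref{eq:hprime},
\begin{equation}\label{eq:alice}
 \Var\E[Z'|U']\le(\cos^2\vartheta+\E a_1^2\,\sin^2\vartheta)^k-(\cos^2\vartheta+h^2\sin^2\vartheta)^k
 \le\alpha^2\le16\delta h'^2 .
\end{equation}
On Bob's side $\E[Z'|V']=\zeta'\E[\xi'|V']$. Since $\xi'$ is independent of the samples, the mutual information
$I(\xi';V')$ is at most $k\ln2$ minus the conditional entropy of $(Z_j)_{j\le k}$ given $(V_j)_{j\le k}$. This
difference equals $k\,\E\,\mathrm{KL}(\E[Z|V]\,\|\,0)$. Both halves of \eqref{eq:kl} now give
\begin{equation}\label{eq:bob}
 \|\E[Z'|V']\|^2\le2I(\xi';V')\le2k\beta^2\le4\delta .
\end{equation}

\emph{Step 3: good and bad blocks.} A block consists of $\ell=\lceil h'^{-2}\rceil$ samples of the new source. Bob
draws a uniform sign $K$ and sends $K\zeta'_1,\dots,K\zeta'_\ell$, so that Alice obtains $KZ'_1,\dots,KZ'_\ell$. Put
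$\Sigma=\ell^{-1/2}\sum_lZ'_l$. Alice knows $K\Sigma$. She calls the block \emph{good} if $|\Sigma|>1$ and \emph{bad}
otherwise.

Given Bob's view of the block, the $Z'_l$ are independent with means $b_l=\E[Z'_l|V'_l]$. So $\Sigma$ has conditional
mean $\mu=\ell^{-1/2}\sum b_l$ and conditional variance $\sigma^2=1-\ell^{-1}\sum b_l^2$. From \eqref{eq:hprime} and
\eqref{eq:bob} we get
\[
 |\E\mu-1|\le2\delta,\qquad\Var\mu\le4\delta,\qquad\E(1-\sigma^2)\le4\delta,\qquad\ell^{-1/2}\le2\sqrt\delta .
\]
Let $\Gamma$ be normal with mean $1$ and variance $1$. By the Berry--Esseen theorem, the conditional probability
that $\Sigma$ lies in an interval $J$ differs from $\Pr\{\Gamma\in J\}$ by $O(\ell^{-1/2}+|\mu-1|+1-\sigma^2)$; for
$\sigma^2<\frac12$ this bound is trivial. Thus
\begin{equation}\label{eq:clt}
 \E\,\bigl|\Pr\{\Sigma\in J\,|\,\text{Bob's view}\}-\Pr\{\Gamma\in J\}\bigr|=O(\sqrt\delta).
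\end{equation}
The same argument with $b_l=h'$, which needs only \eqref{eq:hprime}, gives
$\Pr\{\Sigma\in J\}=\Pr\{\Gamma\in J\}+O(\sqrt\delta)$. The points $-1,0,1$ cut the line into intervals of
$\Gamma$-probability $0.0228$, $0.1359$, $0.3413$ and $0.5$, to four decimals. For small $\delta_0$ a block is
therefore good with probability between $0.5$ and $0.55$, and the following statements hold.

\begin{itemize}
\item[(a)] $\Pr\{\Sigma<0\,|\,\text{good}\}\le0.044+O(\sqrt\delta)\le1/20$.
\item[(b)] Bob's views of a good and of a bad block are within distance $O(\sqrt\delta)$. With
$\pi=\Pr\{\text{good}\}$, this distance equals $\E|\Pr\{\text{good}\,|\,\text{Bob's view}\}-\pi|/(2\pi(1-\pi))$, and
\eqref{eq:clt} applies.
\item[(c)] Given that the block is bad, the distributions of $(U'_l,Z'_l)_l$ and $(U'_l,-Z'_l)_l$ are within
distance $1/2$.
\end{itemize}
To prove (c), note that $\ell\,I(U';Z')\le16\delta\ell h'^2/(1-h'^2)=O(\delta)$ by \eqref{eq:kl} and
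\eqref{eq:alice}. By Pinsker's inequality we may treat $(U'_l)_l$ and $(Z'_l)_l$ as independent at a cost of
$O(\sqrt\delta)$, also after conditioning on a bad block. A word of signs is more likely than its negative exactly
when its sum is positive. The distance in question is therefore at most
\[
 \Pr\{\Sigma>0\,|\,\text{bad}\}-\Pr\{\Sigma<0\,|\,\text{bad}\}+O(\sqrt\delta)\le0.44+O(\sqrt\delta).
\]

\emph{Step 4: wiretap coding.} Take the code of Lemma~\ref{lem:code} for $\eta=1/144$, with length $n$. The parties
generate pairs of blocks, and Alice announces which pairs contain exactly one good block. They keep the first $n$ such
pairs, and abort if there are fewer. With a large enough constant number of pairs they abort with probability at most
$1/144$. These announcements do not depend on the OT inputs, and the pairs are independent given the announcements.

In each kept pair Alice publicly labels the blocks $0$ and $1$, so that the good one has label $c$. Bob encodes $m_0$
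and $m_1$ independently. For the block with label $j$ in the $i$-th pair he sends $xK$, where $x$ is the $i$-th letter
of the codeword of $m_j$ and $K$ is the sign belonging to that block.

From a good block Alice computes $x\operatorname{sign}\Sigma$. By (a) this is a binary symmetric channel with
crossover probability at most $1/20$, so $e\le1/72$. Her view of a bad block is equivalent to $(U'_l,xZ'_l)_l$
together with the independent uniform sign $xK$. By (c) and Lemma~\ref{lem:code}, $q\le1/144$. The position of the good
block in a kept pair is uniform, so the labelling itself tells Bob nothing. A change of $c$ exchanges a good and a bad
view in each pair, and (b) gives $p=O(n\sqrt\delta)$. As $n$ is an absolute constant, we can choose $\delta_0$ so that
$p\le1/72$. Finally, $k\le2h^{-2}$ and $\ell\le1+16h^{-2}$, which gives the bound on the size.
\end{proof}

We now pass to efficient predictors. The proof uses the boosting argument for simulating a bit from \cite{ttv,jp},
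with one additional test that controls the norm of the simulator.

\begin{proposition}\label{prop:comp}
Let $U,V$ be the views of an efficient protocol, and let $f(U)$ and $g(V)$ be efficient with
$h:=\E[fg]\ge\kappa^{-O(1)}$. Let $\alpha,\beta\ge0$ depend on $\kappa$ and satisfy $\alpha\beta\le(1-\gamma)h$ for a
constant $\gamma>0$. Suppose that every efficient $D$ satisfies
\[
 S_g(D(U))\le\alpha^2,\qquad S_f(D(V))\le\beta^2
\]
for all large $\kappa\in\K$. Then OT exists on $\K$, and the honest parties use their views only through $f$ and $g$.
\end{proposition}

\begin{proof}
After rescaling, $|f|,|g|\le1$. The predictors $hf$ and $hg$ show that $\alpha,\beta\ge h$, and hence $h\le1-\gamma$.
The parties draw signs $\xi,\zeta$ with means $f,g$ and add them and their coins to the views. Then $\E Z=h$. We have
$S_Z(D)=S_g(\xi D)$ for a function $D$ of Alice's enlarged view, and fixing her coins shows that $S_Z(D)\le\alpha^2$.
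The same holds for Bob with $\beta$. We run the protocol of Theorem~\ref{thm:core} with $\alpha,\beta$ enlarged by
the factor $1+\gamma/4$ and with margin $\gamma/2$. Correctness depends only on $h$. We prove security against Alice;
the argument for Bob is the same.

Suppose that an efficient test distinguishes two of her views with inverse polynomial advantage for infinitely many
$\kappa\in\K$. For either input, the protocol followed by the test is a randomised circuit of polynomial size $s$ on
polynomially many samples $(U_i,Z_i)$, $i\le N$. Let $\nu$ be a small inverse polynomial. Start with the function $a=0$
of Alice's view. As long as
\[
 \E[D(Z-a)]>\nu
\]
holds for $D=-a$ or for some $[-1,1]$-valued circuit $D$ of size $O(s)$, replace $a$ by the truncation of $a+\nu D$ to
$[-1,1]$. Each step lowers $\E(Z-a)^2$ by at least $\nu^2$ and adds polynomially many gates. So the process stops at an
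efficient $a$. The tests $D=-a$ and $D=\pm1$ give
\[
 \E a^2\le S_Z(a)+2\nu\le\alpha^2+2\nu,\qquad|\E a-h|\le\nu .
\]
Mixing $a$ with one of the constants $\pm1$ gives a function $\tilde a$ with mean exactly $h$ and
$|\tilde a-a|\le2\nu/\gamma$. Since $\alpha\ge h$ is at least inverse polynomial, we have
$\|\tilde a\|\le(1+\gamma/4)\alpha$ for small $\nu$.

Replace the $Z_i$, one at a time, by signs with conditional means $\tilde a(U_i)$. When all other randomness is fixed,
the output of the circuit has the form $D_0(U_i)+Z_iD_1(U_i)$ with $|D_1|\le1$ and $D_1$ of size $O(s)$. Each
replacement thus changes its mean by at most $3\nu/\gamma$. After all replacements the advantage is at most
$2^{-\kappa}$ by Theorem~\ref{thm:core}. The original advantage was therefore at most $2^{-\kappa}+6N\nu/\gamma$, a
contradiction for small $\nu$.
\end{proof}

\subsection{Reductions with access to the views}\label{sec:views}

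We first let the honest parties compute on their entire views. The main result is the following.

\begin{theorem}\label{thm:views}
Let $\gamma>0$ be constant. If a protocol is $\varepsilon$-private and has accuracy at least
$\rho_0(\varepsilon)+\gamma\varepsilon$ on $\K$, then OT exists on an infinite subset of $\K$.
\end{theorem}

The proof considers Bob's best prediction of a function of Alice's input. If Alice cannot reproduce this prediction,
the prediction itself is a suitable correlation. If she can, she subtracts it, and the remainder is almost
unpredictable for Bob but still correlated with his input.

\begin{proof}
We may assume $\gamma\le1$. Since $(\Lambda-1)(\Lambda^2+1)/(\Lambda+1)^3\le\tanh(\varepsilon/2)\le\varepsilon/2$, the
bound \eqref{eq:lp} shows that $Q^o_{ii}\le-2\gamma$ for some $o$ and $i$, which may depend on $\kappa$. Run the
protocol on independent uniform inputs $X,Y$ and put
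\[
 f=r_i(X)\one\{O=o\},\qquad g=r_i(Y)\one\{O=o\}.
\]
Then $\E[fg]=Q^o_{ii}/4\le-\gamma/2$. By \eqref{eq:Phi} and $r_0+r_1=1$, every efficient $D\ge0$ satisfies
\begin{equation}\label{eq:pos}
 \E[fD(V)],\quad\E[(1-f)D(V)],\quad\E[gD(U)],\quad\E[(1-g)D(U)]\ \ge\ -\negl .
\end{equation}
This has two consequences. First, writing $D=D_+-D_-$, every efficient predictor of $f$ by Bob, or of $g$ by Alice, has
score at most $2\E D_+-\E D^2+\negl\le1+\negl$. Second, the truncation $\hat D$ of $D$ to $[0,1]$ satisfies
\[
 (f-D)^2-(f-\hat D)^2\ge2fD_-+2(1-f)(D-1)_+ ,
\]
so truncation lowers the score only negligibly.

Put $\tau=\gamma^2/128$ and $\eta=\tau/12$. We apply Lemma~\ref{lem:best} twice and truncate. On an infinite subset of
$\K$ we obtain efficient functions $F(V)$ and $G(U)$ with values in $[0,1]$ such that, for every efficient $D$ and all
large $\kappa$,
\begin{equation}\label{eq:best}
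 S_f(D(V))\le S_f(F)+\eta^2,\qquad S_F(D(U))\le S_F(G)+\eta^2 .
\end{equation}
Substituting $F+D$ in the first inequality gives
\begin{equation}\label{eq:res}
 S_{f-F}(D(V))\le\eta^2 ,
\end{equation}
and the choices $D=\pm\eta F$ yield $|\E[(f-F)F]|\le\eta$. One of the following two cases holds for infinitely many
$\kappa$, and we restrict to these.

\emph{Case 1: $\E(F-G)^2\ge\tau$.} Alice uses $f$ and Bob uses $F$. With $N=\E F^2\le1$, their correlation $h$ satisfies
$|h-N|\le\eta$. By \eqref{eq:best}, Bob's scores for $f$ are at most $\beta^2:=N+3\eta$, and Alice's scores for $F$ are
at most $\alpha^2:=N-\tau+\eta$. Hence
\[
 \alpha\beta\le\tfrac12(\alpha^2+\beta^2)=N-\tfrac\tau2+2\eta\le h-\tfrac\tau4 .
\]
As $\tau/4\le h\le2$, Proposition~\ref{prop:comp} applies.

\emph{Case 2: $\E(F-G)^2<\tau$.} Alice uses $G-f$ and Bob uses $g$. Since $G\ge0$ is an efficient function of $U$,
\eqref{eq:pos} gives
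\[
 h=\E[Gg]-\E[fg]\ge\gamma/2-\negl\ge\gamma/3 .
\]
Alice's scores for $g$ are at most $\alpha^2:=2$. For Bob, \eqref{eq:res} gives
\[
 S_{G-f}(D)=2S_{G-F}(D/2)+2S_{f-F}(-D/2)\le2\tau+2\eta^2\le4\tau=:\beta^2 .
\]
Thus $\alpha\beta=\gamma/4\le\frac34h$, and Proposition~\ref{prop:comp} applies again.
\end{proof}

\emph{Remark.} If OT exists on $\K$, secure evaluation of a noisy AND gives an $\varepsilon$-private protocol of
accuracy $\rho_2-\negl$ on $\K$ \cite{gmw}. So for constants $\varepsilon>0$ and $\rho\in(\rho_0,\rho_2)$, private
protocols of accuracy at least $\rho$ exist on some infinite set if and only if OT exists on some infinite set.
Moreover, the proof used only that one coefficient $Q^o_{ij}$ is at most a negative constant. Unless OT exists on an
infinite set, every private protocol with one-bit inputs therefore has $Q^o_{ij}\ge-o(1)$ for all $o,i,j$.

\subsection{Black-box reductions}\label{sec:bb}

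Now the honest parties are restricted to inputs and outputs. Here the threshold moves from $\rho_0$ to $\rho_1$.

\begin{theorem}\label{thm:bb}
Let $\gamma>0$ be constant. If a protocol is $\varepsilon$-private and has accuracy greater than
$\rho_1((1+\gamma)\varepsilon)$ on $\K$, then OT exists on $\K$ by a black-box reduction. Applied to an
$\varepsilon$-private mechanism of this accuracy, the reduction has negligible errors.
\end{theorem}

A limit of solutions of \eqref{eq:H} is a solution, so $\rho_1$ is upper semicontinuous. For constant $\varepsilon$ the
theorem therefore covers every constant accuracy above $\rho_1(\varepsilon)$.

For a table $P$, a bit $x_0$ and a real number $t$ define
\[
 \mathcal L_C(P,x_0,t):=P_{\bar x_0\bar x_0}+(2C-4t)\bar P+(2t^2-1)P_{x_0x_0}.
\]
If $P_{x_0x_0}>0$, the minimum over $t$ is attained at $t=\bar P/P_{x_0x_0}$. We also put
\[
 A(z)=z(1+2C-2z),\qquad \chi_z(a)=a^2-(z+2C)a+2,
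\]
so that $\chi_z(A(z))=2-2H(z)$.

\begin{lemma}\label{lem:thr}
We have $C<z_*<\Lambda$, $0<A(z_*)\le1$ and $\rho_0<\rho_1<\rho_2$. If $\mathcal L_C(P^o,x_0,t)\ge0$ for all $o,x_0,t$,
then the accuracy is at most $\rho_1$.
\end{lemma}

\begin{proof}
We have $H(C)=C^2>1$. For $z\ge\Lambda$ we have $2Cz\le1+z^2$, whence $A(z)\le1-z(z-1)$, while
$0<z^2-Cz+C\le1+z(z-1)$. So $H(z)<1$ for $z\ge\Lambda$. This proves $C<z_*<\Lambda$ and $\rho_1<\rho_2$, and shows that
$H<1$ to the right of $z_*$.

Note that $\chi_z(1)<0$ for $z\ge1$. If $z\ge1$ and $A(z)>1$, there is $z'>z$ with $A(z')=1$. Then $H(z')>1$, and so
$z<z_*$. In particular $A(z_*)\le1$. As a root of $\chi_{z_*}$, the number $A(z_*)$ is positive. Next we claim that
\begin{equation}\label{eq:claim}
 z\ge1,\quad \chi_z(a)\le0,\quad a\le A(z)\qquad\Longrightarrow\qquad z\le z_* .
\end{equation}
The case $A(z)>1$ has just been treated. Otherwise $A(z)$ lies between $a$ and $1$, so $\chi_z(A(z))\le0$ by convexity,
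which means $H(z)\ge1$.

Suppose now that all $\mathcal L_C$ are non-negative and that the accuracy is at least $\rho\in(\frac12,1)$. Let
$\lambda=(2\rho-1)/(P^1_{11}-\bar P^1)\le1$. Replace $O$ by a bit that equals $1$ with probability
$1-\rho-\lambda\bar P^1$ if $O=0$, and with probability $\rho+\lambda(1-P^1_{11})$ if $O=1$. The new tables are
non-negative combinations of the old ones, so the hypothesis is preserved, and now $P^1_{11}=1-\bar P^1=\rho$. Put
$z=\rho/(1-\rho)$ and $a=P^1_{00}/(1-\rho)$. Minimising $\mathcal L_C(P^1,0,t)$ over $t$ gives $a>0$ and
$\chi_z(a)\le0$. Minimising $\mathcal L_C(P^0,1,t)$ gives $a\le A(z)$. By \eqref{eq:claim}, $\rho\le\rho_1$.

It remains to compare $\rho_0$ with $\rho_1$. The ratios $s_i=R(i|\bar x_0)/R(i|x_0)\in\{\Lambda,\Lambda^{-1}\}$ satisfy
$s_i^2=2Cs_i-1$. Together with \eqref{eq:Q} this gives
\[
 \mathcal L_C(P^o,x_0,t)=\tfrac12\sum_{i,j}R(i|x_0)R(j|x_0)Q^o_{ij}(s_i+s_j-2t)^2 .
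\]
For the protocol \eqref{eq:rropt} the right-hand side is positive for every $t$. So both $\chi_z(a)<0$ and $a<A(z)$ hold
at $z=\rho_0/(1-\rho_0)$, and they persist for slightly larger $z$. By \eqref{eq:claim}, $\rho_0<\rho_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bb}]
The accuracy exceeds $\frac12$, so by privacy all table entries are at least $1/(2\Lambda^2)-\negl$. Let
$C'=\cosh((1+\gamma)\varepsilon)\ge C+\gamma\varepsilon^2$. By Lemma~\ref{lem:thr}, applied with $C'$, there are $P=P^o$
and $x_0$ with $\mathcal L_{C'}(P,x_0,t)<0$ for $t=\bar P/P_{x_0x_0}$. By privacy, $t$ is negligibly close to
$[\Lambda^{-1},\Lambda]$.

The parties choose independent inputs which equal $\bar x_0$ with a small constant probability $\theta$. Put
\[
 \varphi(\bar x_0)=\frac1\theta,\quad\varphi(x_0)=\frac{-t}{1-\theta},\qquad
 f=\varphi(X)\one\{O=o\},\quad g=-\varphi(Y)\one\{O=o\},
\]
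and
\[
 v:=2(C-t)\bar P+(t^2-1)P_{x_0x_0}=P_{x_0x_0}(2Ct-1-t^2)\le C^2-1=O(\varepsilon^2).
\]
The inequality $\mathcal L_{C'}<0$ says that
\begin{equation}\label{eq:hbb}
 h=\E[fg]=-P_{\bar x_0\bar x_0}+2t\bar P-t^2P_{x_0x_0}>v+2(C'-C)\bar P\ge v+2\gamma\varepsilon^2\bar P .
\end{equation}
With $s_i$ as above, \eqref{eq:Phi} expresses Bob's score as
\[
 S_f(D)=\sum_y\Pr\{Y=y\}\sum_iR(i|x_0)\,\Phi_{i,y}\Bigl(2(s_i-t)\one\{O=o\}D-(1-\theta+\theta s_i)D^2\Bigr).
\]
The argument of $\Phi_{i,y}$ is at most $\one\{O=o\}(s_i-t)^2/(1-\theta)$, and $\Phi_{i,y}$ is monotone on efficient
functions up to negligible terms. For $y=x_0$ we use $(s_i-t)^2=2(C-t)s_i+t^2-1$. For $y=\bar x_0$ we use
$(s_i-t)^2=O(\varepsilon^2)$. For large $\kappa$ this yields
\[
 S_f(D)\le\beta^2:=2(C-t)P_{\bar x_0x_0}+(t^2-1)P_{x_0x_0}+O(\theta\varepsilon^2).
\]
Alice's scores for $g$ are bounded by the same expression with $P_{x_0\bar x_0}$ in place of $P_{\bar x_0x_0}$, which we
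call $\alpha^2$. Hence
\[
 \alpha\beta\le\tfrac12(\alpha^2+\beta^2)=v+O(\theta\varepsilon^2).
\]
For small $\theta$, \eqref{eq:hbb} gives $h-\alpha\beta=\Omega(\varepsilon^2)$, while $\alpha\beta=O(\varepsilon^2)$. So
Proposition~\ref{prop:comp} applies, and $f,g$ depend only on inputs and outputs. For a mechanism the score bounds hold
for all $D$, and after rescaling and rounding to signs Theorem~\ref{thm:core} applies directly.
\end{proof}

The converse shows that $\rho_1$ cannot be lowered.

\begin{theorem}\label{thm:conv}
For every $\varepsilon>0$ there is an $\varepsilon$-private mechanism of accuracy $\rho_1(\varepsilon)$ from which no
black-box reduction obtains errors $p,q,e\le1/100$, whatever its number of calls and its computing power.
\end{theorem}

We construct a fictitious variable $T$ which makes the parties independent and from which neither could estimate the
other's input better than from its real view. Auxiliary variables of this kind were used for secret key agreement in
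\cite{ga,ggk}, and recently by Pauwels, Gisin and Renner \cite{pgr} to exhibit bound information.

\begin{proof}
\emph{The mechanism.} Write $z=z_*$ and $A=A(z_*)$. Take symmetric tables with entries, for inputs $00$, $01$ and $11$,
\[
 P^1=(1-\rho_1)\,(A,\,1,\,z),\qquad P^0=(1-\rho_1)\,(1+z-A,\,z,\,1).
\]
They sum to one, and the accuracy is $\rho_1$ because $A\le1$. Choose $(x_0,t)=(0,1/A)$ for $P^1$ and $(x_0,t)=(1,z)$ for
$P^0$. By $\chi_z(A)=0$ and the definition of $A$, each table satisfies
\begin{equation}\label{eq:form}
 (P_{x_0x_0},\bar P,P_{\bar x_0\bar x_0})=P_{x_0x_0}\,(1,\,t,\,t^2-\omega(t)),\qquad
 \omega(s):=2Cs-1-s^2=(s-\Lambda^{-1})(\Lambda-s).
\end{equation}
In both cases $C<t<\Lambda$. For $P^0$ this is Lemma~\ref{lem:thr}. For $P^1$ it follows because $2/A$ is the larger
root of $\chi_z$, while $\chi_z(2C)=2-2Cz<0$ and $\chi_z(2\Lambda)=2\Lambda(\Lambda-z)>0$.

For each table put $s_\pm=t\pm\sqrt{\omega(t)}$. These numbers are positive since the table entries are. Define a
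variable $T\in\{+,-\}$ by
\begin{equation}\label{eq:T}
 \Pr\{O=o,T=\pm\,|\,x,y\}=\tfrac12P^o_{x_0x_0}\,s_\pm^{\one\{x\ne x_0\}}\,s_\mp^{\one\{y\ne x_0\}} .
\end{equation}
This is consistent with \eqref{eq:form}, and it is a function of $x$ times a function of $y$. Fix $o$ and $y$, and let
$w_\pm$ be the value of \eqref{eq:T} at $x=x_0$. Then $w_+\le w_-$. Moreover $\omega(s_-)=-\omega(s_+)\ge0$, because
$t\ge C$. It follows that
\begin{equation}\label{eq:ln}
 \sum_{\pm}\frac{w_\pm\,\omega(s_\pm)}{1+\sigma s_\pm}\ge0\qquad\text{for all }\sigma\ge0 .
\end{equation}
The ratio $P^o_{\bar x_0y}/P^o_{x_0y}$ is the $w$-weighted mean of $s_\pm$. By \eqref{eq:ln} with $\sigma=0$ and the
concavity of $\omega$, it lies in $[\Lambda^{-1},\Lambda]$. Therefore
\[
 \Pr\{O=o,I=i\,|\,x,y\}:=R(i|x)\sum_{x'}r_i(x')P^o_{x'y}
\]
is non-negative. We take $V=(y,O,I)$ as Bob's view and define $U$ symmetrically. The mechanism is
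$\varepsilon$-private since $R$ is.

\emph{One call.} Fix $o$ and $y$, and let the bit $X$ have any distribution. We claim that
\begin{equation}\label{eq:mmse}
 \E\Var(X|I)\le\E\Var(X|T).
\end{equation}
We may assume that $X$ is not constant. For some $\sigma>0$ the joint distribution of $(X,T)$ is then proportional to
$w_\pm\cdot(1,\sigma s_\pm)$, where the two entries belong to $x_0$ and $\bar x_0$. With the same constant of
proportionality, that of $(X,I)$ is $w'_i\cdot(1,\sigma s_i)$, where $s_i\in\{\Lambda,\Lambda^{-1}\}$,
$\sum w'_i=\sum w_\pm$ and $\sum w'_is_i=\sum w_\pm s_\pm$. Up to a common factor, the two sides of \eqref{eq:mmse} are the
weighted sums of $\psi(s)=s/(1+\sigma s)$. The affine function $\psi_0$ that agrees with $\psi$ at $\Lambda^{\pm1}$ has the
same sum for both systems of weights, and
\[
 \psi(s)-\psi_0(s)=\frac{\sigma\,\omega(s)}{(1+\sigma s)(1+\sigma\Lambda)(1+\sigma/\Lambda)} .
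\]
This vanishes at the points $s_i$, so \eqref{eq:mmse} follows from \eqref{eq:ln}.

\emph{Many calls.} Consider any black-box reduction with independent uniform OT inputs. Let $W_A,W_B$ collect the
parties' OT inputs and coins, and let $\Pi$ be the transcript, including the outputs of all calls. Attach a variable
$T_l$ to the $l$-th call and write $\mathbf T=(T_l)_l$. Each message and each input to a call depends only on one of
$W_A,W_B$ and on the earlier transcript. By the product form of \eqref{eq:T}, $W_A$ and $W_B$ are therefore independent
given $(\Pi,\mathbf T)$. For bounded $F=F(W_A,\Pi)$ and $G=G(W_B,\Pi)$, the Cauchy--Schwarz inequality gives
\[
 \E[FG]\le\|\E[F|\Pi,\mathbf T]\|\,\|\E[G|\Pi,\mathbf T]\|
 =\|\E[F|\Pi,W_B,\mathbf T]\|\,\|\E[G|\Pi,W_A,\mathbf T]\| .
\]
In the first factor we replace $T_l$ by $I_l$, one call at a time. Condition on $\Pi$, $W_B$ and the variables currently
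attached to the other calls. This fixes the output and Bob's input of call $l$. Both $T_l$ and $I_l$ then depend on
$W_A$ only through Alice's input bit $X_l$, and $\E[F|X_l]$ is affine in that bit. By \eqref{eq:mmse} the replacement
cannot decrease the norm. Treating the second factor in the same way, we obtain
\begin{equation}\label{eq:cs}
 \E[FG]\le\|\E[F|\text{Bob's view}]\|\;\|\E[G|\text{Alice's view}]\| .
\end{equation}

Suppose that the errors are at most $\eta=1/100$. By symmetry let Alice be the sender, and let $\hat m$ be Bob's output.
Take $F=(-1)^{m_0}$ and $G=(-1)^{\hat m}\one\{c=0\}$. Then $\E[FG]\ge\frac12-\eta=0.49$. For $c=1$ Bob's advantage in
guessing $F$ is at most $\eta$, so the first factor in \eqref{eq:cs} is at most $\sqrt{(1+\eta)/2}$. The second is at most
\[
 \|\Pr\{c=0\,|\,\text{Alice's view}\}\|+\|G-F\one\{c=0\}\|\le\tfrac12\sqrt{1+\eta}+\sqrt{2\eta}.
\]
The product of these bounds is less than $0.46$, which contradicts \eqref{eq:cs}.
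\end{proof}

\emph{Remark.} Theorem~\ref{thm:conv} depends on the corrupt party seeing more than the honest one may use. It does not
conflict with Theorem~\ref{thm:views}, whose reduction gives the best efficient predictors to the honest parties.

\section{Examples}\label{sec:ex}

The first example makes the gap between the two thresholds explicit. The second applies our results to functions of
many bits.

\subsection{Example 1}

Let $\varepsilon\to0$ and $z=1+d$ with $0<d<\Lambda-1$. Then $H(z)=1+\varepsilon^2-2d^2+O(\varepsilon^3)$, so
$z_*=1+\varepsilon/\sqrt2+O(\varepsilon^2)$. Up to terms $O(\varepsilon^2)$,
\[
 \rho_0=\frac12+\frac\varepsilon8,\qquad\rho_1=\frac12+\frac{\varepsilon}{4\sqrt2},\qquad\rho_2=\frac12+\frac\varepsilon4 .
\]
For $\Lambda=2$ the three values are $16/27\approx0.593$, approximately $0.611$, and $2/3$. At this privacy level consider
\[
 P^1_{00}=0.3,\qquad P^1_{01}=P^1_{10}=0.4,\qquad P^1_{11}=0.6 .
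\]
The accuracy is $0.6$ and $Q^0_{11}=-0.1$. By Theorem~\ref{thm:views}, every private protocol with these tables implies
OT on an infinite set.

On the other hand, $P^0$ has the form \eqref{eq:form} with $x_0=1$ and $t=3/2\in(C,\Lambda)$. The coefficients of $P^1$
are $Q^1_{00}=Q^1_{01}=Q^1_{10}=0.2$ and $Q^1_{11}=1.1$. On the event $O=1$ we can thus take $T=(i,j)$ from \eqref{eq:Q}.
Its likelihood ratios are $\Lambda^{\pm1}$, so \eqref{eq:mmse} holds with equality. The proof of Theorem~\ref{thm:conv}
then gives a private mechanism with these tables from which no black-box reduction obtains OT.

\subsection{Example 2}

Let $\phi(x,y)$ be a Boolean function of two bit strings which depends on both of them. Privacy is now required for
inputs that differ in one bit, and the accuracy is the least probability of the output $\phi(x,y)$. Let $\varepsilon$ and
$\rho$ be constants. We claim that an $\varepsilon$-private protocol for $\phi$ of accuracy at least $\rho$ on $\K$ implies
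OT on an infinite subset of $\K$ if $\rho>\rho_0$, and on all of $\K$ if $\rho>\rho_1$.

As observed in \cite{gmps}, there are neighbours $x,x'$ and neighbours $y,y'$ on which $\phi$ depends on both arguments.
Otherwise $\phi(x,y)-\phi(x',y)$ would be independent of $y$ for all neighbours $x,x'$. Then $\phi$ would be a function of
$x$ plus a function of $y$, and being Boolean it would depend on only one of them. Up to negations of inputs and output,
the restriction of $\phi$ to this square is AND or XOR.

In the first case Theorems~\ref{thm:views} and~\ref{thm:bb} apply. In the second case take uniform inputs,
$f=(-1)^{X\oplus O}$ and $g=(-1)^Y$. Then $h\ge2\rho-1$. With $\lambda=(\Lambda-1)/(\Lambda+1)$, \eqref{eq:Phi} gives
\[
 S_f(D)=\tfrac14\sum_{i,y}\Phi_{i,y}\bigl(2\lambda(-1)^{i\oplus O}D-D^2\bigr)\le\lambda^2+\negl,
\]
and likewise for $g$. Since $2\rho_0-1-\lambda^2=2(\Lambda-1)/(\Lambda+1)^3>0$, Proposition~\ref{prop:comp} yields OT on $\K$.

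The curator's accuracy $\rho_2$ exceeds $\rho_1$. Hence an optimally accurate private protocol implies OT for every
Boolean function that depends on both inputs.

\begin{thebibliography}{99}

\bibitem{bbs} I.~Bjelakovi\'c, H.~Boche and J.~Sommerfeld, Secrecy results for compound wiretap channels,
arXiv:1106.2013.

\bibitem{ck} C.~Cr\'epeau and J.~Kilian, Achieving oblivious transfer using weakened security assumptions, FOCS 1988.

\bibitem{dks} I.~Damg{\aa}rd, J.~Kilian and L.~Salvail, On the (im)possibility of basing oblivious transfer and bit
commitment on weakened security assumptions, EUROCRYPT 1999.

\bibitem{devetak} I.~Devetak, The private classical capacity and quantum capacity of a quantum channel, IEEE Trans.\
Inf.\ Theory 51 (2005).

\bibitem{ga} A.~Gohari and V.~Anantharam, Information-theoretic key agreement of multiple terminals, Part I, IEEE
Trans.\ Inf.\ Theory 56 (2010).

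\bibitem{ggk} A.~Gohari, O.~G\"unl\"u and G.~Kramer, Coding for positive rate in the source model key agreement
problem, IEEE Trans.\ Inf.\ Theory 66 (2020).

\bibitem{gmw} O.~Goldreich, S.~Micali and A.~Wigderson, How to play any mental game, STOC 1987.

\bibitem{gkmps} V.~Goyal, D.~Khurana, I.~Mironov, O.~Pandey and A.~Sahai, Do distributed differentially-private
protocols require oblivious transfer?, ICALP 2016.

\bibitem{gmps} V.~Goyal, I.~Mironov, O.~Pandey and A.~Sahai, Accuracy-privacy tradeoffs for two-party differentially
private protocols, CRYPTO 2013.

\bibitem{hmss} I.~Haitner, N.~Mazor, R.~Shaltiel and J.~Silbak, Channels of small log-ratio leakage and
characterization of two-party differentially private computation, TCC 2019; arXiv:2105.00770.

\bibitem{hnoss} I.~Haitner, K.~Nissim, E.~Omri, R.~Shaltiel and J.~Silbak, Computational two-party correlation: a
dichotomy for key-agreement protocols, FOCS 2018.

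\bibitem{jp} D.~Jetchev and K.~Pietrzak, How to fake auxiliary input, TCC 2014.

\bibitem{kov} P.~Kairouz, S.~Oh and P.~Viswanath, Secure multi-party differential privacy, NIPS 2015.

\bibitem{kms14} D.~Khurana, H.~K.~Maji and A.~Sahai, Black-box separations for differentially private protocols,
ASIACRYPT 2014.

\bibitem{kms16} D.~Khurana, H.~K.~Maji and A.~Sahai, Secure computation from elastic noisy channels, EUROCRYPT 2016.

\bibitem{mmprtv} A.~McGregor, I.~Mironov, T.~Pitassi, O.~Reingold, K.~Talwar and S.~Vadhan, The limits of two-party
differential privacy, FOCS 2010.

\bibitem{mprv} I.~Mironov, O.~Pandey, O.~Reingold and S.~Vadhan, Computational differential privacy, CRYPTO 2009.

\bibitem{oz} F.~Oggier and G.~Z\'emor, Coding constructions for efficient oblivious transfer from noisy channels,
arXiv:2008.13551.

\bibitem{pgr} J.~Pauwels, N.~Gisin and R.~Renner, Bipartite bound information exists, arXiv:2607.25838.

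\bibitem{ttv} L.~Trevisan, M.~Tulsiani and S.~Vadhan, Regularity, boosting, and efficiently simulating every
high-entropy distribution, CCC 2009.

\bibitem{wull} J.~Wullschleger, Oblivious-transfer amplification, EUROCRYPT 2007; thesis version arXiv:cs/0608076.

\end{thebibliography}

\end{document}
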